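\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\D}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\io}{\iota}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\e}{\eta}
\newcommand{\del}{\partial}
\newcommand{\hc}[1]{{\boxminus}#1}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
 \newtheorem*{cond}{Conditions}

\title{An Elementary Proof of the Singularity of\\ Nearcritical Percolation Scaling Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

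\begin{document}

\maketitle

\begin{abstract}
 Aumann proved that quad-crossing scaling limits of planar nearcritical percolation with different parameters are mutually singular. We give a short proof which needs nothing from percolation theory beyond Russo's formula and planar duality. It separates the two limits by continuous test functions, and so avoids the theorem of Schramm and Smirnov on the continuity of crossing events. As a by-product, the one-arm hypothesis can be dropped.
\end{abstract}

\begin{small}
\noindent
\textit{AMS Mathematics Subject Classification 2020:} 60K35, 82B43, 60G30\\
\textit{Keywords:} nearcritical percolation, quad-crossing space, pivotal tile, singular measures
\end{small}

\section{Introduction}

Schramm and Smirnov \cite{ss11} describe a planar percolation configuration by the set of quads it crosses. These sets form a compact space, so scaling limits exist along subsequences. If the colouring probabilities approach the critical value at a suitable speed, one obtains nearcritical limits, and one may ask whether a single sample of such a limit reveals its parameter.

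For exploration paths on the triangular lattice, Nolin and Werner \cite{nw9} showed that nearcritical limits are singular with respect to the critical one, and Aumann \cite{a14} extended this to two nearcritical parameters. In \cite{a13} he proved the corresponding theorem for full configurations, on any family of tilings which satisfies five conditions. That theorem is the subject of this note. On the triangular lattice, the full nearcritical limit was constructed by Garban, Pete and Schramm \cite{gps18}, who also discuss its singularity. Garban and Kupiainen \cite{gk25} proved an analogue for the FK-Ising model.

The reason for singularity was found in \cite{nw9}, and we use it in the form given in \cite{a13}. Changing the parameter shifts the crossing probability of a square of side $\de$ by much more than $\de$, as one sees by counting pivotal tiles in the manner of Kesten \cite{k87}. Summed over $\de^{-2}$ independent squares, this shift exceeds the fluctuations, which are of order $\de^{-1}$.

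The obstacle is that crossing indicators are not continuous, so weak convergence alone transfers neither the shift nor the independence to the limit. For both, \cite{a13} relies on \cite[Lemma~5.1]{ss11}, by which the boundary of every crossing event is a null set in the limit. This is the one substantial result imported there. It rests on one-arm estimates and on the lowest-crossing arguments of \cite[Appendix~A]{ss11}.

We remove this ingredient. By monotonicity alone, the crossing indicator of a rectangle becomes continuous when it is averaged over the positions of all four sides. The hypotheses of the theorem, however, provide pivotal tiles only for squares, which form a null set of rectangles. The following observation closes the gap:
\begin{quote}
 \emph{A tile which is pivotal for two squares is pivotal for the smallest rectangle containing both.}
\end{quote}
We therefore test the configuration with the rectangle spanned by two independent random squares, and bound the pivotal probability by the Cauchy--Schwarz inequality. Comparing a rectangle with slightly easier and harder ones is a standard device, but we have not seen it combined with this observation before.

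The remaining steps are shortened by standard means. Russo's formula takes the place of the tile-by-tile coupling in \cite{a13}. A one-line form of the method of distinguishing statistics (cf.\ \cite[Proposition~7.12]{lp17}) takes the place of the Chebyshev and Borel--Cantelli argument. No lemma of \cite{a13} is used, and from \cite{ss11} we take only the construction of the space. Section~\ref{sec:results} contains the set-up and all statements, and Section~\ref{sec:proofs} the proofs.

\section{Results} \label{sec:results}

We keep the setting and notation of \cite{a13}. For $\e>0$, let $H_\e$ be a locally finite tiling of the plane by closed polygons of diameter at most $\e$, no point lying in more than three tiles. The tiles of a subset $H_\e'$, called \emph{random}, are coloured blue or yellow independently. All other tiles have a fixed colour.

We recall the space $\HH$ from \cite[Section~1.3]{ss11}. A quad is an embedding of $[0,1]^2$ into $\C$, and quads carry the uniform metric. A crossing of a quad is a compact connected subset of its image which meets its left and right sides. One writes $Q\le Q'$ if each crossing of $Q'$ contains one of $Q$, and $<$ denotes the interior of the relation $\le$. The elements of $\HH$ are the closed sets $\om$ of quads such that $Q<Q'\in\om$ implies $Q\in\om$. The topology is generated by the sets
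$$ \{\om: Q\notin\om\},\ \ Q\text{ a quad},\qquad\text{and}\qquad \{\om:\om\cap U\neq\emptyset\},\ \ U\text{ an open set of quads}. $$
It is compact and metrisable. We put $\hc{Q}:=\{\om:Q\in\om\}$, and $\B_D$ is the $\s$-algebra generated by these events for the quads inside $D\subset\C$. A colouring is identified with the set of quads having a blue crossing.

All rectangles are closed, parallel to the axes, and regarded as quads to be crossed from left to right. The square with centre $z$ and side $R$ is $Q(z,R)$. For a tile $t$ inside a rectangle $S$, let $A_4'(t,\del S)$ be the event that, within $S$, blue arms join $t$ to the left and right sides and yellow arms join $t$ to the lower and upper sides. (The colour of $t$ is ignored, and points shared by a blue and a yellow tile count as blue.) By planar duality, and as in \cite{a13}, this is the event that $t$ is \emph{pivotal} for $S$: the rectangle is crossed if $t$ is made blue, and is not crossed if $t$ is made yellow. Further, $A_4(z,r,R)$ is the event that four arms of alternating colours cross the annulus with centre $z$ and radii $r<R$.

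Fix $R_0,N_0>0$ and $z_0\in\C$. Under $P^0_\e$, each random tile is blue with the critical probability $p_\e^{\rm crit}$. Put
$$ \al_\e(R):=P^0_\e[A_4(z_0,\e,R)]\,,\qquad \al_\e^4:=\al_\e(R_0)\,. $$
For $\io_\e:H_\e'\to[-N_0,N_0]$, let $P^\io_\e$ be the law under which a random tile $t$ is blue with probability
$$ p_\e^{\rm crit}+\io_\e(t)\,\e^2/\al_\e^4\,, $$
truncated to $[0,1]$. This definition presupposes $\al_\e^4>0$. The set of all these laws is $\Pi_\e$.

\begin{cond}
There are constants $\e_0,c_1,c_2,c_3>0$ and a positive function $\D_4$ such that the following holds for all $z\in\C$, $\e<R\le R_0$ and $P_\e\in\Pi_\e$.
\begin{enumerate}
 \item \label{en:4arm}
 \emph{Four-arm bound.} $P^0_\e[A_4(z_0,r,R)]\le\frac rR\,\D_4(r,R)$ for $\e\le r<R$, and $\D_4(r,R)\to0$ as $r\to0$.
 \item \label{en:conv}
 \emph{No truncation.} $p_\e^{\rm crit}\pm N_0\e^2/\al_\e^4\in(0,1)$ for $\e<\e_0$.
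 \item \label{en:stab}
 \emph{Stability.} $c_1\al_\e(R)\le P_\e[A_4(z,\e,R)]\le c_2\al_\e(R)$.
 \item \label{en:sep}
 \emph{Landing of the arms.} If $R\ge4\e$ and the tile $t\subset Q(z,R)$ has distance at most $R/4$ from $z$, then $P_\e[A_4'(t,\del Q(z,R))]\ge c_3P_\e[A_4(z,\e,R)]$.
\end{enumerate}
\end{cond}

These are conditions 1--4 of \cite{a13}, except that the upper bound in condition~\ref{en:stab} is required there for every inner radius. Condition~5 of \cite{a13}, the one-arm bound, is omitted. Hence the next theorem contains \cite[Theorem~1]{a13}.

\begin{thm} \label{thm:sing}
 Assume conditions \ref{en:4arm}--\ref{en:sep}. Let $\e_n\to0$, and let $P^\mu_{\e_n},P^\la_{\e_n}\in\Pi_{\e_n}$ converge weakly on $\HH$ to $P^\mu$ and $P^\la$. Suppose that, for some $\s>0$ and some non-empty open set $D\subset\C$,
 $$ \la_{\e_n}(t)-\mu_{\e_n}(t)\ge\s $$
 for all $n$ and all tiles $t\in H_{\e_n}'$ contained in $D$. Then the restrictions of $P^\mu$ and $P^\la$ to $\B_D$ are mutually singular.
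\end{thm}

\begin{corol} \label{cor:germ}
 For every $z\in D$, the same holds for the restrictions to $\B_z:=\bigcap_{m\in\N}\B_{B_{1/m}(z)}$, where $B_r(z)$ is the open disc of radius $r$ around $z$.
\end{corol}

Checking the conditions on a given lattice is a separate matter, to which we add nothing. For site percolation on the triangular lattice and bond percolation on the square lattice, see \cite[Lemma~5]{a13}.

We now define the test functions. Let $Q(z,2\de)\subset D$. On an auxiliary probability space, with probability $\PP$ and expectation $\EE$, let $z_1,z_2$ be independent uniform points of $B_{\de/8}(z)$. Let $\bS\subset Q(z,5\de/4)$ be the smallest rectangle containing $Q(z_1,\de)$ and $Q(z_2,\de)$, and set
$$ X_{z,\de}(\om):=\PP[\bS\in\om]\,,\qquad\om\in\HH\,. $$
The theorem follows from two properties of these functions. The first involves no percolation.

\begin{lem} \label{lem:cont}
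 The function $X_{z,\de}:\HH\to[0,1]$ is continuous and $\B_D$-measurable.
\end{lem}

\begin{lem} \label{lem:gap}
 In the situation of Theorem~\ref{thm:sing}, there are a constant $c>0$ and arbitrarily small $\de>0$ such that, whenever $Q(z,2\de)\subset D$,
 $$ E^\la[X_{z,\de}]-E^\mu[X_{z,\de}]\ge\frac{c\,\de}{\D_4(2\de,R_0)}\,. $$
\end{lem}

We also need to know that there are enough random tiles. This is obvious on the usual lattices and is used tacitly in \cite{a13}. For completeness we derive it from the conditions.

\begin{lem} \label{lem:tiles}
 Assume conditions \ref{en:stab} and \ref{en:sep}. There is $c_4>0$ such that, for $100\e\le\de\le R_0$, every disc of radius $\de/8$ contains at least $c_4\de^2/\e^2$ random tiles.
\end{lem}

\section{Proofs} \label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
 Identify a rectangle $S=[x_1,x_2]\times[y_1,y_2]$ with a point of $\R^4$. Up to shifts by $\pm\de/2$, the coordinates of $\bS$ are a rearrangement of those of $(z_1,z_2)$, so $\bS$ has a density. Put
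 $$ S^u:=[x_1-u,x_2+u]\times[y_1+u,y_2-u] $$
 for all real $u$ for which this is a rectangle. If $u<v$, then $S^u<S^v$, since all four sides have moved strictly in the direction which makes crossing harder.

 Fix $\om\in\HH$. Call $S$ \emph{marginal} if $S\in\om$, but $S^u\notin\om$ for all $u>0$. It suffices to test rational $u$, so the marginal rectangles form a Borel set. This set meets each of the parallel lines $u\mapsto S^u$ at most once. By Fubini's theorem, $\bS$ is almost surely not marginal.

 Let $S$ be non-marginal. If $S\notin\om$, this persists under small changes of $\om$ or of $S$, because $(\hc{S})^c$ is open and $\om$ is closed. If $S\in\om$, then $S^u\in\om$ for some $u>0$. So $S\in\om$ persists as well, because $\om$ meets the open set $\{Q:Q>S\}$ and contains the open set $\{Q:Q<S^u\}$. By dominated convergence, $X_{z,\de}$ is continuous at $\om$. Likewise $X_{z,\de}(\om)=\lim_m\PP[\bS_m\in\om]$, where $\bS_m$ is $\bS$ with its coordinates rounded to multiples of $1/m$. As $\bS_m$ takes finitely many values, all inside $D$ for large $m$, the limit is $\B_D$-measurable.
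\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
 Let $\de<R_0/2$ and $Q(z,2\de)\subset D$, and consider $\e=\e_n<\min\{\e_0,\de/100\}$. Let $\T$ be the set of random tiles in $B_{\de/8}(z)$, so that $|\T|\ge c_4\de^2/\e^2$ by Lemma~\ref{lem:tiles}. For $s\in[0,1]$, let $P_s\in\Pi_\e$ have parameter $(1-s)\mu_\e+s\la_\e$.

 Russo's formula says that the derivative of a crossing probability with respect to the probability that $t$ is blue equals the probability that $t$ is pivotal. Let $S$ be $Q(z,\de)$ or a value of $\bS$. All tiles meeting $S$ lie in $D$, so by condition~\ref{en:conv}
 \begin{equation} \label{eq:russo}
  P^\la_\e[\hc{S}]-P^\mu_\e[\hc{S}]\ \ge\ \frac{\s\e^2}{\al_\e^4}\int_0^1\sum_{t\in\T}P_s[A_4'(t,\del S)]\,ds\,.
 \end{equation}
 For $t\in\T$ and $w\in B_{\de/8}(z)$, conditions \ref{en:sep} and \ref{en:stab} give
 \begin{equation} \label{eq:square}
  P_s[A_4'(t,\del Q(w,\de))]\ \ge\ c_1c_3\,\al_\e(\de)\,.
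 \end{equation}
 Each side of $\bS$ contains the corresponding side of one of the two squares, so an arm to that side of that square is an arm to that side of $\bS$. This proves the observation from the introduction:
 \begin{equation} \label{eq:hull}
  A_4'(t,\del Q(z_1,\de))\cap A_4'(t,\del Q(z_2,\de))\ \subset\ A_4'(t,\del\bS)\,.
 \end{equation}

 Fix $t\in\T$ and $x\in t$. Let $Y:=\PP[t\text{ is pivotal for }Q(z_1,\de)]$, a function of the colouring. Since $Q(z_1,\de)$ always contains $B_{\de/4}(x)$, we have $\{Y>0\}\subset A_4(x,\e,\de/4)$. By \eqref{eq:hull} and the independence of $z_1$ and $z_2$, then Cauchy--Schwarz, and then \eqref{eq:square} and condition~\ref{en:stab},
 $$ \EE\,P_s[A_4'(t,\del\bS)]\ \ge\ E_s[Y^2]\ \ge\ \frac{E_s[Y]^2}{P_s[Y>0]}\ \ge\ \frac{(c_1c_3)^2\,\al_\e(\de)^2}{c_2\,\al_\e(\de/4)}\,. $$
 Now average \eqref{eq:russo} over $S=\bS$ and let $n\to\infty$. The left side converges by Lemma~\ref{lem:cont}. With $a(r):=\limsup_n\al_{\e_n}(r)/\al_{\e_n}^4$ and $c':=\s c_4(c_1c_3)^2/c_2$, we obtain
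 \begin{equation} \label{eq:gap}
  E^\la[X_{z,\de}]-E^\mu[X_{z,\de}]\ \ge\ c'\de^2\,\frac{a(\de)^2}{a(\de/4)}\,,
 \end{equation}
 provided that $a$ is positive and finite. In fact, for all small $\de$,
 \begin{equation} \label{eq:a}
  \frac{R_0}{2\de\,\D_4(2\de,R_0)}\ \le\ a(\de)\ \le\ \frac{1}{\s c_1c_3c_4\,\de^2}\,.
 \end{equation}
 The lower bound follows from condition~\ref{en:4arm}, since $\al_\e^4\le\al_\e(\de)\,P^0_\e[A_4(z_0,2\de,R_0)]$ by independence. The upper bound follows from \eqref{eq:square} and \eqref{eq:russo} with $S=Q(z,\de)$, whose left side is at most $1$.

 There are arbitrarily small $\de$ with $a(\de/4)\le17a(\de)$. Otherwise $a(4^{-k})$ would grow at least like $17^k$, whereas \eqref{eq:a} allows only $16^k$. For these $\de$, inequality \eqref{eq:gap} and the lower bound in \eqref{eq:a} give the claim with $c=c'R_0/34$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
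 Take a small $\de$ as in Lemma~\ref{lem:gap}. Choose $K\ge c_5\de^{-2}$ points $z\in2\de\Z^2$ with $Q(z,2\de)\subset D$, where $c_5>0$ depends only on $D$, and let $Z$ be the sum of the $K$ functions $X_{z,\de}$. For $\e_n<\de/2$ these depend on disjoint sets of tiles, so $Z$ has variance at most $K/4$ under $P^\mu_{\e_n}$ and $P^\la_{\e_n}$. As $Z$ is bounded and continuous, the same holds under $P^\mu$ and $P^\la$.

 Let $\nu$ be the minimum of the restrictions of $P^\mu$ and $P^\la$ to $\B_D$, that is, the measure whose density with respect to their sum is the smaller of their two densities. Integrating
 $$ \big(E^\la[Z]-E^\mu[Z]\big)^2\ \le\ 2\big(Z-E^\la[Z]\big)^2+2\big(Z-E^\mu[Z]\big)^2 $$
 against $\nu$ and applying Lemma~\ref{lem:gap}, we find
 $$ \nu(\HH)\ \le\ \frac{K}{(E^\la[Z]-E^\mu[Z])^2}\ \le\ \frac{\D_4(2\de,R_0)^2}{c^2c_5}\,. $$
 By condition~\ref{en:4arm}, the right side is arbitrarily small. Hence $\nu=0$, which means that the two restrictions are mutually singular.
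\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:germ}]
 We argue as in \cite{a13}. For large $m$, the theorem provides $A_m\in\B_{B_{1/m}(z)}$ with $P^\mu[A_m]=0$ and $P^\la[A_m]=1$. The event $\liminf_mA_m$ lies in $\B_z$ and has the same two probabilities.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tiles}]
 For a numerical constant $c_4>0$, the disc contains at least $c_4\de^2/\e^2$ disjoint squares $Q(w,10\e)$. So it suffices to show that every square $Q=Q(w,8\e)$ meets a random tile. Suppose not, so that the colouring of $Q$ is deterministic, and let $t$ be a tile containing $w$. By conditions \ref{en:stab} and \ref{en:sep}, $t$ and each of its neighbours is pivotal for $Q$ with probability at least $c_1c_3\al_\e^4>0$, and hence surely. A pivotal tile is blue if $Q$ is crossed and yellow otherwise, so all these tiles have the same colour. This is impossible, because arms of both colours start from $t$.
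\end{proof}

\end{document}
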